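\documentclass[notitlepage,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\grad}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ginfdel}{\Delta^\gamma_\infty}
\newcommand{\umin}{\underline{u}}

\begin{document}

\title[Sharp Liouville theorems for infinity Laplacian]
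{Sharp Liouville theorems for infinity Laplacian with drift and KPP type reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bounded positive solutions of
$$\ginfdel u+q(x)\cdot\grad u\,|\grad u|^{2-\gamma}+f(x,u)=0\quad\text{in }\Rd,\qquad \gamma\in[0,2],$$
where $f(x,s)/s^{3-\gamma}$ decreases in $s$ from a value $\ell(x)$ at $s=0$. Biswas and Vo proved existence and uniqueness when $q$ vanishes at infinity, $\liminf_{|x|\to\infty}\ell>0$, and the positive zero of $f(x,\cdot)$ converges at infinity. We show that the drift need not vanish. Uniqueness holds if
$$\liminf_{|x|\to\infty}\Bigl(\ell(x)-\frac{(3-\gamma)^{3-\gamma}}{(4-\gamma)^{4-\gamma}}\Bigl(q(x)\cdot\frac{x}{|x|}\Bigr)_+^{4-\gamma}\Bigr)>0,$$
and a solution then exists if and only if the generalized principal eigenvalue is negative. The constant is optimal. The convergence of the zero of $f$ can be replaced by uniform continuity of the coefficients, but for $d\geq2$ it cannot simply be deleted, even if $q=0$. For drifts of arbitrary size we give a criterion in terms of the linearized equation, and we show that such a criterion cannot decide its critical case. The number of solutions is always zero, one, or that of the continuum. For $d\ge 2$ the last case occurs with $q=0$ and a smooth periodic reaction.
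\end{abstract}

\maketitle

\section{Introduction}

The infinity Laplacian goes back to Aronsson's study of optimal Lipschitz extensions \cite{A67}. Jensen \cite{J93} identified these extensions with viscosity solutions and proved their uniqueness. Peres, Schramm, Sheffield and Wilson \cite{PSSW} later found the same operator in random tug-of-war games. Versions with a gradient term were studied in \cite{ASS,LNR}.

Fix $\gamma\in[0,2]$, write $p=4-\gamma\in[2,4]$, and let
$$\sL u=\ginfdel u+q(x)\cdot\grad u\,|\grad u|^{p-2},\qquad
\ginfdel u=|\grad u|^{-\gamma}\langle D^2u\,\grad u,\grad u\rangle .$$
This operator is homogeneous of degree $p-1$. We ask how many bounded positive solutions the equation
\begin{equation}\label{E1.1}
\sL u+f(x,u)=0\quad\text{in }\Rd
\end{equation}
has when $f$ is of Fisher--KPP type. The following notation is used throughout:
$$g(x,s)=\frac{f(x,s)}{s^{p-1}},\qquad \ell(x)=\lim_{s\to0}g(x,s),\qquad
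b(x)=q(x)\cdot\frac{x}{|x|},\qquad c_p=\frac{(p-1)^{p-1}}{p^p}.$$

Liouville theorems for the infinity Laplacian were obtained by Crandall, Evans and Gariepy \cite{CEG} and by Savin \cite{S05}, and in the presence of absorption by Ara\'ujo, Leit\~ao and Teixeira \cite{ALT}. For KPP equations with linear diffusion, Berestycki, Hamel and Rossi \cite{BHR} proved existence and uniqueness under a condition which, for the Laplacian, reads $\liminf_{|x|\to\infty}(4\ell-|q|^2)>0$. Without drift, uniqueness is known in periodic media \cite{BHRq} and, in general domains, under a spectral condition \cite{BG}. Recently Rossi and Tough \cite{RT} showed that $\Delta u+a(x)u-u^2=0$, with $a$ bounded and smooth, has at most one bounded positive solution if $d\leq6$, and that this fails for $d\geq7$.

The closest work to ours is that of Biswas and Vo \cite{BV1}. Their Theorem~4.1 states that \eqref{E1.1} has exactly one bounded positive solution under three assumptions at infinity:
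\begin{itemize}
\item $q(x)\to0$;
\item $\liminf\ell(x)>0$;
\item the positive zero of $f(x,\cdot)$ tends to a constant (their condition (A4) or (B4)).
\end{itemize}
In view of the degeneracy of the operator, they expected a condition of the first type to be optimal. Their sequel \cite{BV2} develops the generalized principal eigenvalues of $\sL+\ell$ and treats the opposite regime $\limsup\ell<0$. We know of no later improvement in the regime $\liminf\ell>0$.

Our main result, Theorem~\ref{T4.1}, replaces the first two assumptions by
\begin{equation}\label{E1.2}
\liminf_{|x|\to\infty}\bigl(\ell(x)-c_p\,b_+(x)^p\bigr)>0 .
\end{equation}
Thus only the outward radial component of $q$ has to be compared with $\ell$. The third assumption may be replaced by uniform continuity of the coefficients. We prove that there is at most one bounded positive solution, and that there is one exactly when the generalized principal eigenvalue $\lambda_1$ is negative. This is automatic if $\ell\geq0$, or if \eqref{E1.2} holds with $|b|$ in place of $b_+$. The constant $c_p$ is optimal, and $c_2=1/4$ is the constant of \cite{BHR}. For the model reaction, Theorem~\ref{T4.3} also gives the sharp second term, of order $|x|^{-2}$, in the threshold.

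We then remove the size condition on the drift. The number of bounded positive solutions is always zero, one, or that of the continuum (Theorem~\ref{T3.1}). In Theorem~\ref{T4.2} we introduce a number $\Lambda$ depending only on $q$ and $\ell$. If $\Lambda<0$, there is a unique bounded positive solution and it is bounded away from zero. If $\Lambda>0$, this statement is false. The case $\Lambda=0$ cannot be decided from $q$ and $\ell$ (Example~\ref{Ex4.1}).

One might hope that, at least for $q=0$, uniqueness needs no assumption at infinity, as for the Laplacian in low dimensions. Theorem~\ref{T4.4} disproves this in every dimension $d\geq2$. The equation
$$\ginfdel u+u^{p-1}(a(x)-u)=0$$
can have a continuum of bounded positive solutions for a smooth periodic $a$. It can also have a continuum for a smooth $a$ which is uniformly as close to $1$ as we wish. The second example shows that (A4) cannot be deleted from \cite[Theorem~4.1]{BV1} with nothing in its place. Both examples rest on one observation: a function with a macroscopic gradient feels only the mean of a rapidly oscillating coefficient, whereas a nearly constant function can feel a different value. We do not discuss the corresponding questions for $d=1$.

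Several of our tools are adaptations of known ones. The comparison principle uses the logarithmic change of variables familiar from \cite{JLM}. The lower bounds come from the Riccati method of half-linear oscillation theory \cite{DR}, combined with a touching argument as in \cite{BHR,BV1}. The definition of $\Lambda$ is modelled on the eigenvalues of \cite{BR}, and the counterexamples use correctors in the manner of Evans \cite{E89}.

\textit{Plan of the paper: Section~\ref{S2} contains a regularity estimate, the comparison principle and a lower bound for supersolutions. In Section~\ref{S3} we relate $\lambda_1$ to the minimal solution and count the solutions. Section~\ref{S4} contains the main theorems, the examples and their proofs.}

\section{Regularity, comparison principle, and a lower bound for supersolutions}\label{S2}

We write $\sB_r(x)$ for the open ball with centre $x$ and radius $r$, and $\sB_r=\sB_r(0)$. In the whole paper $q:\Rd\to\Rd$ is continuous and $f$ satisfies the following conditions.
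\begin{itemize}
\item[(F1)] $f:\Rd\times[0,\infty)\to\R$ is continuous, $f(\cdot,0)=0$, and $\sup_x f(x,s)<\infty$ for each $s>0$.
\item[(F2)] There is $M>0$ with $f(\cdot,M)\leq0$.
\item[(F3)] $\inf_x\bigl(g(x,s)-g(x,t)\bigr)>0$ whenever $0<s<t$.
\end{itemize}
In particular $\ell(x)=\sup_{s>0}g(x,s)\in(-\infty,\infty]$. For comparison in the whole space we need one of two further conditions, which will always be mentioned when used.
\begin{itemize}
\item[(U)] The functions $q$ and $f(\cdot,s)$, for each $s>0$, are uniformly continuous in $\Rd$.
\item[(V)] The function $b$ is bounded, and $\lim_{|x|\to\infty}f(x,M_1)=0$ for some $M_1>0$.
\end{itemize}

For $\xi\neq0$ and a symmetric matrix $X$, let $A^*(\xi,X)=A_*(\xi,X)=|\xi|^{p-4}\langle X\xi,\xi\rangle$. At $\xi=0$ both are set equal to $0$ if $p>2$. If $p=2$, they are the largest and the smallest eigenvalue of $X$, respectively. Then $A^*$ is upper and $A_*$ is lower semicontinuous. For $\varphi\in\cC^2$ we define $\sL^*\varphi$ and $\sL_*\varphi$ by using $A^*(\grad\varphi,D^2\varphi)$ and $A_*(\grad\varphi,D^2\varphi)$ in place of $\ginfdel\varphi$.

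\begin{definition}[Viscosity solution]
A continuous function $u$ is a subsolution of $\sL u+F(x,u)=0$ in an open set if $\sL^*\varphi(y)+F(y,u(y))\geq0$ whenever $\varphi\in\cC^2$ touches $u$ from above at a point $y$ of that set. It is a supersolution if $\sL_*\varphi(y)+F(y,u(y))\leq0$ whenever $\varphi$ touches $u$ from below at $y$. A solution is a function with both properties.
\end{definition}

This is the notion used in \cite{BV1}, and it is stable under locally uniform limits. When no equation is named, we mean \eqref{E1.1}. We denote by $\cS$ the set of positive supersolutions in $\Rd$. By (F2) and (F3), $\cS$ contains all constants $\geq M$. It is closed under minima of pairs and under multiplication by constants $\geq1$.

Two identities will be used often. The first holds for both $\sL^*$ and $\sL_*$:
\begin{equation}\label{E2.1}
\sL e^\varphi=e^{(p-1)\varphi}\bigl(\sL\varphi+|\grad\varphi|^p\bigr).
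\end{equation}
The second concerns $\varphi(x)=\Phi(|x|)$ with $x\neq0$. With the convention $0^0=1$,
\begin{equation}\label{E2.2}
\sL\varphi=|\Phi'|^{p-2}(\Phi''+b\Phi')=\varphi^{p-1}\bigl(|z|^p-b|z|^{p-2}z-|z|^{p-2}z'\bigr),
\end{equation}
where the last expression applies if $\Phi>0$ and $z=-\Phi'/\Phi$. At a zero of $\Phi'$ the formula is valid for $\sL_*$ if $\Phi''\leq0$, and for $\sL^*$ if $\Phi''\geq0$.

The first lemma is a form of the Harnack inequality of \cite[Theorem~2.1]{BV2}. We include its short proof.

\begin{lemma}\label{L2.1}
Let $c\in\cC(\Rd)$, and let $v\geq0$ satisfy $\sL v+cv^{p-1}\leq0$ in $\Rd$. Then either $v\equiv0$, or $v>0$ and $\log v$ is Lipschitz on each ball, with a constant depending only on the ball, $p$, $q$ and $c$.
\end{lemma}

\begin{proof}
Suppose $v(x)>0$. Let $K\geq|q|+|c|$ on $\sB_1(x)$, let $k=2K+1$, and put
$$\varphi(y)=v(x)\,\frac{e^{-k|y-x|}-e^{-k}}{1-e^{-k}} .$$
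In $\sB_1(x)\setminus\{x\}$ we have $\sL\varphi\geq(k-K)k^{p-1}\varphi^{p-1}>K\varphi^{p-1}$. Also $v\geq\varphi$ at $x$ and on $\partial\sB_1(x)$. At a negative minimum $y$ of $v-\varphi$ we would have $\sL\varphi(y)\leq Kv(y)^{p-1}\leq K\varphi(y)^{p-1}$, which is impossible. Hence $v\geq\varphi$ in $\sB_1(x)$. Positivity follows, and exchanging the roles of $x$ and $y$ gives the Lipschitz bound.
\end{proof}

The lemma applies to every supersolution $v$ with $0\leq v\leq N$, with $c=g(\cdot,N)$. In particular, a bounded non-negative solution is either zero or positive.

\begin{theorem}[Comparison principle]\label{T2.1}
Let $u$ be a bounded positive subsolution and $v$ a supersolution with $\inf v>0$ in an open set $\cO$. Then $u\leq v$ in each of the following cases.
\begin{itemize}
\item[(a)] $\cO$ is bounded, $u$ and $v$ are positive and continuous on $\bar\cO$, and $u\leq v$ on $\partial\cO$.
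\item[(b)] $\cO=\Rd$ and (U) holds.
\item[(c)] $\cO=\Rd$ and (V) holds.
\end{itemize}
\end{theorem}

\begin{proof}
Put $m=\inf v$ and $N=\sup u$. We first treat (a) and (b) together. Suppose that $u(x_0)>e^{2\eta}v(x_0)$ for some $x_0$ and some $\eta>0$. Let $t_j=me^{j\eta}$ and choose $J$ with $t_J\geq N$. By (F3) there is $\kappa>0$ such that
$$g(\cdot,t_j)-g(\cdot,t_{j+1})\geq2\kappa\quad\text{for }0\leq j<J.$$
Let $\omega$ be a common modulus of continuity of $q,g(\cdot,t_0),\dots,g(\cdot,t_J)$ on $\bar\cO$. Using (F1), fix $\theta>1$ so close to $1$ that $(\theta^{p-1}-1)g(\cdot,m)\leq\kappa$ and that the functions
$$W=\theta\log(u/N),\qquad V=\log(v/N)$$
satisfy $W(x_0)-V(x_0)>2\eta$. By \eqref{E2.1}, in the viscosity sense,
\begin{equation}\label{E2.3}
\sL W+\theta^{-1}|\grad W|^p+\theta^{p-1}g(x,u)\geq0,\qquad
\sL V+|\grad V|^p+g(x,v)\leq0 .
\end{equation}

Let $\zeta(x)=\log(1+|x|^2)$. For $\alpha,\eps>0$, let $(x,y)$ maximize
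$$W(x)-V(y)-\frac\alpha4|x-y|^4-\eps\zeta(x)$$
over $\bar\cO\times\bar\cO$. For small $\eps$ the maximum exceeds $2\eta$. Since $W\leq\log(u/N)\leq0$, it follows that
$$|x-y|\leq r_\alpha:=\bigl(4\alpha^{-1}\log(N/m)\bigr)^{1/4},\qquad u(x)>e^{2\eta}v(y).$$
In case (a), uniform continuity of $\log u$ and $\log v$ shows that $x,y\in\cO$ once $\alpha$ is large. In both cases there is $j<J$ with $v(y)\leq t_j<t_{j+1}\leq u(x)$. Therefore
\begin{equation}\label{E2.4}
\theta^{p-1}g(x,u(x))\leq g(x,t_{j+1})+\kappa\leq g(x,t_j)-\kappa\leq g(y,v(y))+\omega(r_\alpha)-\kappa .
\end{equation}

Let $\xi=\alpha|x-y|^2(x-y)$, and let $Q$ be the Hessian of $\frac\alpha4|x-y|^4$ in $\R^{2d}$. The theorem on sums \cite[Theorem~3.2]{CIL} gives matrices $X,Y$ such that $(\xi,X)$ lies in the closed superjet of $W-\eps\zeta$ at $x$, $(\xi,Y)$ lies in the closed subjet of $V$ at $y$, and
$$-(1+\|Q\|)I\leq\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq Q+Q^2 .$$
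Thus $X$ and $Y$ are bounded for fixed $\alpha$, and
\begin{equation}\label{E2.5}
X\leq Y,\qquad X\leq C_\alpha|x-y|^2I,\qquad Y\geq-C_\alpha|x-y|^2I .
\end{equation}
Put $\xi_\eps=\xi+\eps\grad\zeta(x)$. A uniformly continuous $q$ grows at most linearly, so $|q||\grad\zeta|$ is bounded. Hence
$$q(x)\cdot\xi_\eps|\xi_\eps|^{p-2}-q(y)\cdot\xi|\xi|^{p-2}\leq\omega(r_\alpha)|\xi|^{p-1}+C_\alpha\eps .$$
Subtracting the inequalities \eqref{E2.3} and using \eqref{E2.4}, we find
\begin{align*}
0\leq{}&A^*\bigl(\xi_\eps,X+\eps D^2\zeta(x)\bigr)-A_*(\xi,Y)+\theta^{-1}|\xi_\eps|^p-|\xi|^p\\
&+\omega(r_\alpha)(1+|\xi|^{p-1})+C_\alpha\eps-\kappa .
\end{align*}
Keep $\alpha$ fixed and let $\eps\to0$ along a sequence for which $x-y$, $X$ and $Y$ converge. The limits satisfy $A^*(\xi,X)\leq A_*(\xi,Y)$. Indeed, by \eqref{E2.5} we have $X\leq Y$, and $X\leq0\leq Y$ if $\xi=0$. By semicontinuity,
$$\kappa+(1-\theta^{-1})|\xi|^p\leq\omega(r_\alpha)(1+|\xi|^{p-1})\leq2\omega(r_\alpha)(1+|\xi|^p).$$
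This is false for large $\alpha$, which proves (a) and (b).

We turn to (c). Let $t>M_1$. By (F3) and (V) there are $\kappa,R_0>0$ with $g(x,t)\leq-\kappa$ for $|x|\geq R_0$. Suppose that $u(x_0)\geq t$ and $|x_0|\geq R_0+R$, where $R\geq1$. Consider $\varphi(x)=NR^{-2}(|x|-|x_0|)^2$ on the annulus $\bigl||x|-|x_0|\bigr|\leq R$. The maximum of $u-\varphi$ is attained at an interior point $y$, and $u(y)\geq t$. By \eqref{E2.2} and the boundedness of $b$,
$$0\leq\sL^*\varphi(y)+f(y,u(y))\leq CR^{1-p}-\kappa t^{p-1}.$$
This fails for large $R$, so $\limsup_{|x|\to\infty}u\leq M_1$.

Similarly, let $0<t<M_1$, so that $g(x,t)\geq\kappa>0$ for large $|x|$. Suppose that $v(x_0)\leq t$, and minimize $v+M_1R^{-2}(|x|-|x_0|)^2$ over the same annulus. We obtain $\kappa m^{p-1}\leq CR^{1-p}$. Hence $\liminf_{|x|\to\infty}v\geq M_1$.

For any $k>1$ we now have $u\leq kv$ on all large spheres, and (a) gives $u\leq kv$ in $\Rd$. Let $k\to1$.
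\end{proof}

To apply Theorem~\ref{T2.1} we must know that $\inf v>0$. The next lemma reduces this to a Riccati inequality. Its test function is constant inside a ball, which is why the inward drift plays no role.

\begin{lemma}\label{L2.2}
Let $v\in\cS$ and $m(r)=\min_{\bar\sB_r}v$. Let $s>0$ and $0<R_0<r<r_1\leq\infty$, and suppose that $g(x,s)>0$ for $|x|\geq R_0$. Let $z\in\cC^1([r,r_1))$ satisfy $z(r)=0$, $z'\geq0$ and, with $z=z(|x|)$,
\begin{equation}\label{E2.6}
z^{p-2}z'<z^p-b(x)z^{p-1}+g(x,s)\quad\text{for }r\leq|x|<r_1 .
\end{equation}
Put $\Phi(t)=\exp(-\int_r^tz)$. If $\Phi(|x|)/v(x)\to0$ as $|x|\to r_1$, then $m(r)\geq\min\{s,m(R_0)\}$.
\end{lemma}

\begin{proof}
Extend $\Phi$ by $1$ on $[0,r]$. The function $v(x)/\Phi(|x|)$ attains its minimum $\tau$ over $\sB_{r_1}$ at some point $y$, and $v(y)\leq\tau\leq m(r)$. Suppose that $\tau<\min\{s,m(R_0)\}$. Then $|y|>R_0$ and $g(y,v(y))\geq g(y,s)>0$.

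If $|y|<r$, the constant $\tau$ touches $v$ from below at $y$. This gives $f(y,v(y))\leq0$, a contradiction. If $|y|\geq r$, let $\varphi(x)=\tau\Phi\bigl(r+\bigl||x|-r\bigr|\bigr)$. This function is $\cC^2$ near $y$, because $\Phi'(r)=0$, and it touches $v$ from below at $y$. By \eqref{E2.2} and \eqref{E2.6},
$$\sL_*\varphi(y)>-g(y,s)v(y)^{p-1}\geq-f(y,v(y)),$$
which is again a contradiction.
\end{proof}

\section{Principal eigenvalue and the minimal solution}\label{S3}

As in \cite{BR,BV2}, the generalized principal eigenvalue of $\sL+\ell$ is
$$\lambda_1=\sup\bigl\{\lambda\in\R:\ \exists\,\phi\in\cC(\Rd),\ \phi>0,\ \sL\phi+(\ell+\lambda)\phi^{p-1}\leq0\text{ in }\Rd\bigr\},$$
with $\sup\emptyset=-\infty$. Since $\ell$ may be infinite, the inequality is understood to hold with $g(\cdot,s)$ in place of $\ell$ for every $s>0$. For finite $\ell$ this is its usual meaning. We also put
$$\umin=\inf\{v:\ v\in\cS\}.$$
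All our solutions come from the following version of Perron's method. The function $\umin$ corresponds to $E=\emptyset$.

\begin{lemma}\label{L3.1}
Let $E\subset\Rd$ be closed, let $\psi\in\cC(\Rd)$ be positive and bounded, and let
$$w=\inf\{v\in\cS:\ v\geq\psi\text{ on }E\}.$$
Then either $w\equiv0$, or $w$ is a bounded element of $\cS$ which solves the equation outside the set $\Gamma=\{x\in E:w(x)=\psi(x)\}$. If $E=\Rd$ and $\psi$ is a subsolution near $\Gamma$, then $w$ is a solution in $\Rd$.
\end{lemma}

\begin{proof}
We may restrict the infimum to those $v$ with $v\leq\max\{M,\sup\psi\}$. By Lemma~\ref{L2.1} their logarithms are locally equi-Lipschitz. So either $w\equiv0$, or $w$ is positive and continuous. In the second case $w$ is a locally uniform limit of members of the family, because the family is closed under minima. Hence $w\in\cS$.

Suppose that $\varphi$ touches $w$ from above at $y\notin\Gamma$ and that $\sL^*\varphi(y)+f(y,w(y))<0$. Take $r$ small and $0<\delta<(r/2)^4$. By upper semicontinuity, $\tilde\varphi=\varphi+|x-y|^4-\delta$ is a positive supersolution in $\sB_r(y)$. It exceeds $\psi$ on $E\cap\sB_r(y)$, and it exceeds $w$ on $\sB_r(y)\setminus\sB_{r/2}(y)$. Replacing $w$ by $\min\{w,\tilde\varphi\}$ in $\sB_r(y)$ gives a member of the family which is smaller than $w$ at $y$, a contradiction.

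Finally, if $E=\Rd$, a function touching $w$ from above at a point of $\Gamma$ also touches $\psi$ from above there. This gives the last assertion.
\end{proof}

\begin{proposition}\label{P3.1}
The following are equivalent:
\begin{itemize}
\item[(i)] $\lambda_1\geq0$;
\item[(ii)] there is a positive $\phi\in\cC(\Rd)$ with $\sL\phi+\ell\phi^{p-1}\leq0$ in $\Rd$;
\item[(iii)] $\umin\equiv0$.
\end{itemize}
Consequently, if $\lambda_1<0$, then $\umin$ is a bounded positive solution, and it is the minimal one.
\end{proposition}

\begin{proof}
Clearly (ii) implies (i). If (i) holds, take $\phi_n$ admissible for $\lambda=-1/n$, with $\phi_n(0)=1$. By Lemma~\ref{L2.1} with $c=g(\cdot,1)-1$, a subsequence converges locally uniformly to a positive function. The limit satisfies (ii).

If (ii) holds, then $t\phi\in\cS$ for every $t>0$, and (iii) follows. Conversely, assume (iii), and take $v_n\in\cS$ with $v_n\leq M$ and $v_n(0)\to0$. By Lemma~\ref{L2.1}, $v_n\to0$ locally uniformly, and a subsequence of $\phi_n=v_n/v_n(0)$ converges locally uniformly to some $\phi>0$. Given a ball and $s>0$, we have $v_n\leq s$ in that ball for large $n$. Hence $\sL\phi_n+g(\cdot,s)\phi_n^{p-1}\leq0$ there, and (ii) follows in the limit.

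The last statement follows from Lemma~\ref{L3.1}.
\end{proof}

\begin{theorem}\label{T3.1}
Let $u$ be a bounded positive solution, and suppose that $\umin(x_0)<\theta<u(x_0)$ for some $x_0$ and $\theta$. Then there is a positive solution $w\leq u$ with $w(x_0)=\theta$. Consequently \eqref{E1.1} has no bounded positive solution, exactly one, or a continuum of them. If it has exactly one, then this solution is $\umin$ and $\lambda_1<0$.
\end{theorem}

\begin{proof}
For $R>|x_0|$ and $0<t\leq1$, let
$$w_{R,t}=\inf\{v\in\cS:\ v\geq tu\text{ on }\partial\sB_R\}.$$
By Lemma~\ref{L3.1}, $w_{R,t}$ belongs to $\cS$ and is a solution in $\sB_R$. Also $w_{R,t}\leq u$. For $t<t'$ we have
$$w_{R,t}\leq w_{R,t'}\leq(t'/t)\,w_{R,t},$$
so $w_{R,t}(x_0)$ is continuous in $t$. Each $v\in\cS$ is admissible for all small $t$, so $w_{R,t}(x_0)\to\umin(x_0)$ as $t\to0$. By Theorem~\ref{T2.1}(a), $w_{R,1}(x_0)=u(x_0)$.

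We can therefore choose $t_R$ with $w_{R,t_R}(x_0)=\theta$. By Lemma~\ref{L2.1}, these functions converge locally uniformly along a sequence $R\to\infty$, and the limit is the required solution. The remaining assertions follow from Proposition~\ref{P3.1} and the fact that every positive solution lies above $\umin$.
\end{proof}

We give a name to the conclusion of \cite[Theorem~4.1 and Lemma~4.2]{BV1}.
\begin{itemize}
\item[(L)] Equation \eqref{E1.1} has exactly one bounded positive solution, and its infimum is positive.
\end{itemize}

\begin{corollary}\label{C3.1}
Assume (U) or (V). Then (L) holds if and only if $\inf\umin>0$. If $q$ and $f$ are periodic in $x$, there is exactly one bounded positive solution if and only if $\lambda_1<0$.
\end{corollary}

\begin{proof}
If (L) holds, the solution is $\umin$ by Theorem~\ref{T3.1}. If $\inf\umin>0$, then $\umin$ is a solution, and Theorem~\ref{T2.1} gives $\umin\leq u\leq\umin$ for every bounded positive solution $u$. In the periodic case (U) holds, and $\umin$ is periodic by its definition. So $\lambda_1<0$ implies $\inf\umin>0$. The converse is contained in Theorem~\ref{T3.1}.
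\end{proof}

\section{Bounded positive solutions of $\sL u+f(x,u)=0$}\label{S4}

We keep (F1)--(F3) in force and consider the following bound on the drift.
\begin{itemize}
\item[(D)] For some $s_0>0$ we have $\displaystyle\liminf_{|x|\to\infty}\bigl(g(x,s_0)-c_p\,b_+(x)^p\bigr)>0$.
\end{itemize}
If $g(\cdot,s)\to\ell$ uniformly as $s\to0$, this is \eqref{E1.2}. The form (D) also allows $\ell=+\infty$. We can now state the main theorem.

\begin{theorem}\label{T4.1}
Assume (D), and assume (U) or (V).
\begin{itemize}
\item[(a)] Every positive supersolution in $\Rd$ has positive infimum and lies above every bounded positive subsolution.
\item[(b)] Equation \eqref{E1.1} has a bounded positive solution if and only if $\lambda_1<0$. This solution is unique.
\item[(c)] We have $\lambda_1<0$ if (D) holds with $|b|$ in place of $b_+$, and also if $\ell\geq0$ in $\Rd$.
\end{itemize}
\end{theorem}

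\begin{remark}
Theorem~\ref{T4.1} contains \cite[Theorem~4.1]{BV1} under either of its sets of hypotheses, (A1)--(A5) or (B1)--(B5). These include (F2) and (F3). They make $f$ locally Lipschitz in $s>0$, uniformly in $x$, which together with (F2) gives the upper bound in (F1). The same Lipschitz bound and (A4) or (B4) give $f(x,M_1)\to0$. Since $q\to0$ there, (V) holds, and (A3) or (B3) gives (D) with $|b|$ in place of $b_+$.
\end{remark}

\begin{remark}[The constant is optimal]\label{R4.2}
Put
\begin{equation}\label{E4.1}
c_*=c_p^{-1/p},\qquad z_0=(p-1)^{1/p},\qquad \Pi(z)=z^p-c_*z^{p-1}+1 .
\end{equation}
Then $\Pi>0$ on $[0,\infty)\setminus\{z_0\}$, $\Pi(z_0)=\Pi'(z_0)=0$, and $\Pi''(z_0)=pz_0^{p-2}$. Let $f(s)=s^{p-1}(1-s)$ and let $q$ be constant. If $|q|<c_*$, Theorem~\ref{T4.1} shows that $1$ is the only bounded positive solution. If $|q|\geq c_*$, then $\phi=\exp(-z_0\,q\cdot x/|q|)$ satisfies $\sL\phi+\phi^{p-1}\leq0$. So $\lambda_1\geq0$, and Theorem~\ref{T3.1} gives a continuum of solutions. Thus $c_p$ cannot be decreased, and the inequality in (D) must be strict. We have $c_*=2$ for $\gamma=2$ and $c_*=4/3^{3/4}$ for $\gamma=0$.
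\end{remark}

Next we drop (D). Suppose that $\ell$ is finite. Call $\lambda\in\R$ \emph{admissible} if for every $\eps>0$ there is a positive $\phi\in\cC(\Rd)$ such that
\begin{equation}\label{E4.2}
\inf_{\Rd}\phi<\eps\qquad\text{and}\qquad \sL\phi+(\ell+\lambda)\phi^{p-1}\leq0\quad\text{in }\{\phi<1\}.
\end{equation}
Let $\Lambda$ be the supremum of the admissible numbers. It depends only on $\sL$ and $\ell$.

\begin{theorem}\label{T4.2}
Assume (U) or (V), and suppose that $\ell$ is finite and that $g(\cdot,s)\to\ell$ uniformly as $s\to0$.
\begin{itemize}
\item[(a)] Property (L) holds if $\Lambda<0$ and fails if $\Lambda>0$.
\item[(b)] If $\liminf_{|x|\to\infty}\ell>0$ and (L) fails, then \eqref{E1.1} has either no bounded positive solution or a continuum of them.
\end{itemize}
\end{theorem}

For the model reaction we can resolve the threshold to the next order.

\begin{theorem}\label{T4.3}
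Let $f(s)=s^{p-1}(1-s)$, let $b$ be bounded, and put $k_*=1/(2pz_0)$.
\begin{itemize}
\item[(a)] If $b(x)\leq c_*-k|x|^{-2}$ for large $|x|$, with $k>k_*$, then $1$ is the only bounded positive solution.
\item[(b)] If $b(x)\geq c_*-k_*|x|^{-2}$ for large $|x|$, there is a continuum of bounded positive solutions.
\end{itemize}
\end{theorem}

\begin{example}[The linearization does not decide the case $\Lambda=0$]\label{Ex4.1}
Let $q$ be smooth, with $q(x)=(c_*-|x|^{-2})x/|x|$ for $|x|\geq1$. Since $k_*\leq1/4$, property (L) holds for $g(s)=1-s$. Now take instead
$$g(s)=1-\frac1{\log(e/s)}\quad(0<s\leq1),\qquad g(s)=1-s\quad(s\geq1).$$
Again $\ell\equiv1$, and $1$ is a solution. Let $v=\min\{1,e^{-z_0(|x|-3)}\}$. For $t=|x|>3$, formula \eqref{E2.2} gives
$$v^{1-p}\bigl(\sL v+f(v)\bigr)=\frac{z_0^{p-1}}{t^2}-\frac1{1+z_0(t-3)}\leq\frac{z_0^{p-1}}{t^2}-\frac1{z_0t}\leq0,$$
because $z_0\geq1$ and $z_0^p\leq3$. Hence $v\in\cS$ and $\umin\not\equiv1$, so there is a continuum of solutions. The two equations have the same $q$ and $\ell$, and $\Lambda=0$ by Theorem~\ref{T4.2}.
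\end{example}

Our last theorem shows that the remaining assumptions at infinity are needed even without drift.

\begin{theorem}\label{T4.4}
Let $d\geq2$, $q=0$ and $f(x,s)=s^{p-1}(a(x)-s)$. Equation \eqref{E1.1} has a continuum of bounded positive solutions for each of the following.
\begin{itemize}
\item[(a)] Some $a\in\cC^\infty(\Rd)$ with $\sup|a-1|\leq\eps$, for any prescribed $\eps>0$.
\item[(b)] Some periodic $a\in\cC^\infty(\Rd)$.
\item[(c)] Some $a\in\cC^\infty(\Rd)$ which agrees with a periodic function outside a compact set and for which $\lambda_1<0$.
\end{itemize}
\end{theorem}

For $\eps<1$, the example in (a) satisfies (D) and all the hypotheses of \cite[Theorem~4.1]{BV1} except (A4) and (B4). So the assumption ``(U) or (V)'' cannot be removed from Theorem~\ref{T4.1}. The examples in (b) and (c) satisfy (U), so (D) cannot be removed either, nor replaced by $\lambda_1<0$.

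We now give the proofs, beginning with the estimate in which $c_p$ appears.

\begin{proposition}\label{P4.1}
Given $B,\delta>0$, there is $T>0$ such that the following hold for all $v\in\cS$ and $s_0>0$.
\begin{itemize}
\item[(a)] If $b\leq B$ and $g(\cdot,s_0)\geq c_pb_+^p+\delta$ for $|x|\geq R_0>0$, then $\inf_{\Rd}v\geq\min\{s_0,\min_{\bar\sB_{R_0}}v\}$.
\item[(b)] If $r>T$, and if $|b|\leq B$ and $g(\cdot,s_0)\geq c_p|b|^p+\delta$ for $\bigl||x|-r\bigr|<T$, then $v\geq s_0$ on $\partial\sB_r$. In particular $\lambda_1<0$.
\end{itemize}
\end{proposition}

\begin{proof}
An elementary computation gives $\min_{z\geq0}(z^p-bz^{p-1})=-c_pb_+^p$. Under the assumptions of (a), the expression $z^p-bz^{p-1}+g(x,s_0)$ is therefore at least $\delta$ for all $z\geq0$. It is at least $z^p/2+\delta$ for $z\geq2B$. Hence there is $\eps=\eps(p,B,\delta)>0$ such that
\begin{equation}\label{E4.3}
|z|^p-b(x)|z|^{p-2}z+g(x,s_0)>\eps(1+z^2)^{p/2}
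\end{equation}
for $z\geq0$ and $|x|\geq R_0$. Under the assumptions of (b), the same inequality holds for all real $z$ and all $x$ in the annulus. Let $T=\pi/(2\eps)$, and for $|t-r|<T$ put
$$z(t)=\tan\bigl(\eps(t-r)\bigr),\qquad \Phi(t)=\bigl(\cos\eps(t-r)\bigr)^{1/\eps}.$$
Then $z=-\Phi'/\Phi$ and $|z|^{p-2}z'\leq\eps(1+z^2)^{p/2}$. Also $\Phi\to0$ as $|t-r|\to T$.

For (a), apply Lemma~\ref{L2.2} with $r_1=r+T$ and let $r\to\infty$.

For (b), let $\tau$ be the minimum of $v(x)/\Phi(|x|)$ over the annulus, attained at $y$. Then $\varphi=\tau\Phi(|x|)$ touches $v$ from below at $y$. By \eqref{E2.2} and \eqref{E4.3},
$$-g(y,s_0)v(y)^{p-1}<\sL_*\varphi(y)\leq-g(y,v(y))v(y)^{p-1}.$$
Hence $s_0<v(y)\leq\tau\leq\min_{\partial\sB_r}v$. Thus $\umin\not\equiv0$, and $\lambda_1<0$ by Proposition~\ref{P3.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.1}]
By (D) and (F1), $b_+$ is bounded. Proposition~\ref{P4.1}(a) then shows that every $v\in\cS$ has positive infimum, and (a) follows from Theorem~\ref{T2.1}.

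By (a), every bounded positive solution $u$ satisfies $u\leq\umin$, and hence $u=\umin$. So (b) follows from Proposition~\ref{P3.1}.

The first part of (c) follows from Proposition~\ref{P4.1}(b). For the second, suppose that $\ell\geq0$ and $\lambda_1\geq0$, and take $\phi$ as in Proposition~\ref{P3.1}(ii). Applying Proposition~\ref{P4.1}(a) to $t\phi$ with $t$ small, we see that $\phi$ attains its infimum. Since $\sL\phi\leq0$, Lemma~\ref{L2.1} applied to $\phi-\inf\phi$ shows that $\phi$ is constant. Then $\ell\leq0$, which contradicts (D).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.2}]
Suppose that $\Lambda<0$. Fix $\lambda\in(\Lambda,0)$, and choose $s_0$ with $g(\cdot,s_0)\geq\ell+\lambda$. For each $v\in\cS$, the function $\phi=v/s_0$ satisfies the differential inequality in \eqref{E4.2}. Since $\lambda$ is not admissible, there is $\eps>0$ such that all these functions have infimum at least $\eps$. Thus $\umin\geq\eps s_0$, and (L) holds by Corollary~\ref{C3.1}.

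If $\Lambda>0$, then $\lambda=0$ is admissible. For $\phi$ as in \eqref{E4.2} with $\lambda=0$, the function $M\min\{\phi,1\}$ belongs to $\cS$. Indeed, on $\{\phi<1\}$ we use $g\leq\ell$, and at any other point a test function from below also touches the constant $M$ from below. Hence $\inf\umin=0$, and (L) fails. This proves (a).

By Theorem~\ref{T3.1}, to prove (b) it suffices to show that if there is exactly one bounded positive solution, then $\inf\umin>0$. In this case the solution is $\umin$. Choose $s_0$ and $R_0$ with $g(x,s_0)\geq0$ for $|x|\geq R_0$, and let $0<\eps<\min\{s_0,\min_{\bar\sB_{R_0}}\umin\}$. Apply Lemma~\ref{L3.1} with $E=\Rd$ and $\psi\equiv\eps$. Since $w\geq\umin$, the set $\Gamma$ lies in $\{|x|>R_0\}$, where $\psi$ is a subsolution. So $w$ is a bounded solution, and $\umin=w\geq\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.3}]
(a) Let the bound on $b$ hold for $|x|\geq R_0$. Since $\frac p2kz_0>\frac14$, we can choose $0<\beta<p/2$ and $0<\kappa<kz_0$ with $\beta\kappa>1/4$. By the properties of $\Pi$ listed after \eqref{E4.1}, there are $\eta\in(0,z_0/2)$ and $\sigma>0$ such that
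$$\Pi(z)\geq\beta z^{p-2}(z-z_0)^2,\qquad kz^{p-1}\geq\kappa z^{p-2}+\sigma\qquad\text{if }|z-z_0|\leq2\eta .$$
There is also $\eps\in(0,\beta)$ such that
$$\Pi(z)\geq\eps z^{p-2}(z-z_0)^2+\eps(1+z^{p-2})\qquad\text{if }z\geq0,\ |z-z_0|\geq2\eta .$$
Let $\mu:\R\to[\eps,\beta]$ be a Lipschitz function equal to $\beta$ for $|z-z_0|\leq\eta$ and to $\eps$ for $|z-z_0|\geq2\eta$. For large $r$, let $z$ solve
$$z'=\mu(z)(z-z_0)^2+\kappa t^{-2},\qquad z(r)=0 .$$

The solution is increasing, and it spends a time at most $2/(\eps\eta)$ in the region $|z-z_0|>\eta$. While $|z-z_0|\leq\eta$, the function $Y=t(z-z_0)$ satisfies $tY'=\beta Y^2+Y+\kappa$. This polynomial has no real zero. So during that period $\log t$ increases by at most $\int_\R(\beta Y^2+Y+\kappa)^{-1}dY<\infty$. Hence $z$ blows up at some $r_1\leq Lr$, with $L$ independent of $r$. Near $r_1$ we have $z'\leq Cz^2$, and therefore $\int_r^{r_1}z=\infty$.

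Take $s=r^{-3}$. With $t=|x|$, the right side of \eqref{E2.6} minus its left side is at least
$$\Pi(z)+kz^{p-1}t^{-2}-r^{-3}-z^{p-2}z' .$$
If $|z-z_0|\leq2\eta$, this is at least $\sigma(Lr)^{-2}-r^{-3}$. Otherwise it is at least $\eps(1+z^{p-2})-\kappa z^{p-2}r^{-2}-r^{-3}$. Both quantities are positive for large $r$. By Lemma~\ref{L2.2}, every $v\in\cS$ satisfies $v(x)\geq|x|^{-3}$ for large $|x|$.

Apply Lemma~\ref{L2.2} once more, with $s=1/2$, $r_1=\infty$ and $z=\delta\tanh(t-r)$, where $(1+c_*)\delta^{p-1}<1/2$. Then \eqref{E2.6} holds. The function $\Phi$ decays exponentially, so $\Phi/v\to0$. Letting $r\to\infty$, we get $\inf v>0$. Since (V) holds with $M_1=1$, Theorem~\ref{T2.1} shows that every bounded positive solution equals $1$.

(b) For large $t=|x|$, let $\phi=(t\log t)^{1/p}e^{-z_0t}$ and $\rho=1/\log t$. Then
$$z=-\frac{\phi'}{\phi}=z_0-\frac{1+\rho}{pt},\qquad z'=\frac{1+\rho+\rho^2}{pt^2}.$$
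By \eqref{E2.2},
\begin{align*}
\phi^{1-p}\sL\phi+1&\leq\Pi(z)+k_*z^{p-1}t^{-2}-z^{p-2}z'\\
&=\frac{z_0^{p-2}}{2pt^2}\bigl[(1+\rho)^2+1-2(1+\rho+\rho^2)\bigr]+O(t^{-3})
=-\frac{z_0^{p-2}\rho^2}{2pt^2}+O(t^{-3}).
\end{align*}
This is negative for $t\geq R$ if $R$ is large. Choose $C$ with $C\phi>1$ on $\partial\sB_R$. The function equal to $1$ in $\sB_R$ and to $\min\{1,C\phi\}$ elsewhere belongs to $\cS$ and tends to zero at infinity. So $\umin\not\equiv1$, and Theorem~\ref{T3.1} applies with $u\equiv1$.
\end{proof}

It remains to build the counterexamples. The following lemma provides an oscillating coefficient $\tilde H$ and two functions. The nearly constant function $\tilde P$ reproduces $\tilde H$ exactly. The function $\tilde T$, whose gradient does not vanish, gains almost $1/2$ over it.

\begin{lemma}\label{L4.1}
Let $d\geq2$. There is a constant $H_0$, depending only on $p$, with the following property. For every $T\in\cC^\infty(\R)$ with $T'>0$ and every $\sigma>0$, there are $\tilde P,\tilde H,\tilde T\in\cC^\infty(\Rd)$ such that, with $T=T(x_1)$,
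\begin{gather}
|\tilde H|\leq H_0,\qquad\ginfdel\tilde P=\tilde H,\qquad|\tilde P|+|\grad\tilde P|^p\leq\sigma,\label{E4.4}\\
|\tilde T-T|\leq\sigma,\qquad0<|\grad\tilde T|^p\leq(T')^p+\sigma,\qquad
\ginfdel\tilde T\geq(T')^{p-2}T''+\tilde H+\tfrac12-\sigma.\label{E4.5}
\end{gather}
Moreover $D^2\tilde P=0$ wherever $\grad\tilde P=0$. If $T$ is linear, then $\tilde H$ can be taken periodic.
\end{lemma}

\begin{proof}
All functions will depend only on the first two variables.

\emph{Step 1: a single well.} Let $\chi(r)=C\exp\bigl(-1/((r-\frac18)(\frac14-r))\bigr)$ on $(\frac18,\frac14)$, and $\chi=0$ elsewhere. Put $w(y)=-\int_{|y|}^\infty\chi$ for $y\in\R^2$. Then $w$ is smooth and supported in $\bar\sB_{1/4}$, and $D^2w=0$ wherever $\grad w=0$. The function
$$h=\ginfdel w=\frac1{p-1}(\chi^{p-1})'(|y|)$$
is smooth, and an integration by parts gives
$$\int_{\R^2}h=-\frac{2\pi}{p-1}\int_0^\infty\chi^{p-1}\,dr<0 .$$
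Choose $C>0$ so that this integral equals $-2$, and let $H_0=\sup|h|$.

\emph{Step 2: a staggered array of wells.} For a positive integer $N$ and $0\leq y_1\leq N$, put
$$P(y)=\sum_{j=0}^{N-1}\sum_{k\in\Z}w\Bigl(y_1-j-\frac12,\ y_2-k-\frac jN\Bigr).$$
Extend $P$ to be even and $2N$-periodic in $y_1$. The wells have disjoint supports and stay away from the lines $y_1\in\Z$. So $P$ is smooth, and $H=\ginfdel P$ is given by the same formula with $h$ in place of $w$. The mean of $H$ along a horizontal line is
$$\bar H(y_2)=\frac1N\int_0^NH(t,y_2)\,dt=\frac1N\sum_{i\in\Z}\int_\R h\Bigl(t,y_2-\frac iN\Bigr)dt .$$
This is a Riemann sum, which tends to $-2$ uniformly in $y_2$ as $N\to\infty$. Fix $N$ with $\bar H\leq-1$.

\emph{Step 3: the corrector.} Let $\rho\geq0$ be a smooth, even, $1$-periodic function with mean $1$ which vanishes near $\Z$. Define $Z$ by
$$\partial_{11}Z=H+\tfrac12-\bigl(\bar H(y_2)+\tfrac12\bigr)\rho(y_1),\qquad Z=\partial_1Z=0\ \text{ on }\{y_1=0\}.$$
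As a function of $y_1$, the right side is even and $2N$-periodic with mean zero. Hence $Z$ is smooth, $2N$-periodic in $y_1$ and $1$-periodic in $y_2$. It satisfies $\partial_{11}Z\geq H+\frac12$. Near each line $y_1=c$ with $c\in2N\Z$, we have $P=H=0$ and $Z=(y_1-c)^2/4$.

\emph{Step 4: rescaling.} For $n\in\Z$, let $k_n$ be a positive integer and $\delta_n=1/(2Nk_n)$. On the strip $S_n=\{n\leq x_1\leq n+1\}$ put $y=(x_1,x_2)/\delta_n$ and
$$\tilde P=\delta_n^{p/(p-1)}P(y),\qquad\tilde H=H(y),\qquad\tilde Z=\delta_n^2Z(y).$$
On both sides of $\{x_1=n\}$, and close to it, we have $\tilde P=\tilde H=0$ and $\tilde Z=(x_1-n)^2/4$. So these three functions are smooth in $\Rd$. By scaling, $\ginfdel\tilde P=\tilde H$. Moreover $\tilde P$ and $\grad\tilde P$ tend to zero uniformly on $S_n$ as $\delta_n\to0$.

Now let $\tilde T=T(x_1)+T'(x_1)^{2-p}\tilde Z$. On $S_n$, with constants depending only on $n$, $p$ and $T$,
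\begin{gather*}
\tilde T=T+O(\delta_n^2),\qquad\grad\tilde T=T'e_1+O(\delta_n),\\
D^2\tilde T=T''e_1\otimes e_1+(T')^{2-p}D^2Z(y)+O(\delta_n).
\end{gather*}
Since $T'$ is bounded away from zero on $[n,n+1]$ and $D^2Z$ is bounded, it follows that
$$\ginfdel\tilde T=(T')^{p-2}T''+\partial_{11}Z(y)+O(\delta_n)\quad\text{on }S_n .$$
Taking each $k_n$ large enough gives \eqref{E4.4} and \eqref{E4.5}. If $T$ is linear, the constants do not depend on $n$. We can then take all $k_n$ equal, and $\tilde H$ is periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.4}]
In each case we find a bounded positive subsolution $u$ and an element of $\cS$ which is smaller than $u$ at some point. By Lemma~\ref{L3.1} there is then a bounded solution $w\geq u$. It differs from $\umin$, so Theorem~\ref{T3.1} gives a continuum of solutions. The computations below use \eqref{E2.1}. Critical points cause no difficulty, because $\tilde T$ has none and $D^2\tilde P$ vanishes at those of $\tilde P$.

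(a) Fix $K\geq\max\{1,H_0/\eps\}$. Apply Lemma~\ref{L4.1} with $T=\sigma\tanh$, where $\sigma\in(0,1)$ is small depending on $K$. Note that $|(T')^{p-2}T''|\leq\sigma$. Put
$$a=K-\tilde H,\qquad v=\bigl(K+\tfrac18\bigr)e^{\tilde P},\qquad u=\bigl(K+\tfrac14\bigr)e^{\tilde T}.$$
For small $\sigma$,
\begin{align*}
v^{1-p}\bigl(\ginfdel v+f(x,v)\bigr)&=|\grad\tilde P|^p+K-v\leq\sigma+K-\bigl(K+\tfrac18\bigr)e^{-\sigma}<0,\\
u^{1-p}\bigl(\ginfdel u+f(x,u)\bigr)&\geq\tfrac12-2\sigma+K-\bigl(K+\tfrac14\bigr)e^{2\sigma}>0,
\end{align*}
and $u\geq(K+\frac14)e^{-2\sigma}>(K+\frac18)e^\sigma\geq v$. This gives a continuum of solutions. The change of unknown $w\mapsto K^{-1}w(K^{-1/p}x)$ replaces $a$ by $1-K^{-1}\tilde H(K^{-1/p}x)$, which is within $\eps$ of $1$.

(b) Apply Lemma~\ref{L4.1} with $T(t)=t/3$ and $\sigma=1/20$, so that $\tilde H$ is periodic. Put
$$a=\tilde H+\tfrac14,\qquad u=\tfrac18e^{-\tilde P},\qquad\phi=e^{-\tilde T}.$$
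Then
\begin{align*}
u^{1-p}\bigl(\ginfdel u+f(x,u)\bigr)&=|\grad\tilde P|^p+\tfrac14-u\geq\tfrac14-\tfrac18e^\sigma>0,\\
\phi^{1-p}\ginfdel\phi+a&=-\ginfdel\tilde T+|\grad\tilde T|^p+a\leq-\tfrac12+\tfrac19+\tfrac14+2\sigma<0 .
\end{align*}
Thus $u$ is a bounded subsolution with positive infimum, while $\phi\in\cS$ and $\inf\phi=0$.

(c) Let $a$, $u$ and $\phi$ be as in (b). Let $\hat a\geq a$ be smooth, equal to $a$ outside a compact set, and at least $1$ on a large ball. If the ball is large enough, then $\lambda_1<0$ for the coefficient $\hat a$, by Proposition~\ref{P4.1}(b) with $s_0=\delta=1/2$. The function $u$ is still a subsolution. Let $\hat M=\sup\hat a$, and choose $C$ with $C\phi>\hat M$ on the support of $\hat a-a$. Then $\min\{\hat M,C\phi\}$ is a positive supersolution with infimum zero. This completes the proof.
\end{proof}

\end{document}
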